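\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand\A[1]{{\bf (#1)}}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W_1}
\newcommand\rr{\mathfrak r}
\newcommand\pp{\mathfrak p}
\newcommand\NN{\mathsf N}
\newcommand\dd{\mathsf d}
\newcommand\one{\mathbf 1}
\newcommand\Tr{{\rm Tr}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform Gaussian Estimates for Ergodic Approximations]{Uniform Gaussian Estimates and Optimal Wasserstein Rates for the Recursive Approximation of the Invariant Distribution of a Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honor\'e, Menozzi and Pag\`es proved Gaussian deviation bounds for the empirical measure $\nu_n$ of the decreasing step Euler scheme, tested against one smooth coboundary. We prove such bounds with a supremum over a whole class of test functions inside the probability. The assumptions on the model and the constant in the exponent are unchanged, and in the Gaussian range the constant improves to the carr\'e du champ. For uniformly elliptic diffusions with Lipschitz coefficients, without confluence, we obtain Gaussian deviation bounds for the Wasserstein distance $\cW(\nu_n,\nu)$ at the optimal rate, in every dimension and for every polynomial step. With Gaussian innovations, $d\ge3$ and steps $k^{-1/d}$, this rate is $n^{-1/d}$, the best possible for a measure with $n$ atoms. A counterexample shows that Bernoulli innovations can be slower.
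\end{abstract}

\keywords{Invariant distribution, decreasing step Euler scheme, uniform concentration, Wasserstein distance, Poisson equation}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $W$ be an $r$-dimensional Brownian motion and consider in $\R^d$ the ergodic diffusion
\begin{equation}\label{sde}
dY_t=b(Y_t)dt+\sigma(Y_t)dW_t .
\end{equation}
Its generator is $\cA=\langle b,\nabla\rangle+\frac12\Tr(\Sigma D^2)$, with $\Sigma=\sigma\sigma^*$, and its semigroup is $(P_t)$. Lamberton and Pag\`es \cite{LP} approximate the invariant distribution $\nu$ through
\[
X_{k}=X_{k-1}+\gamma_kb(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k,\qquad
\nu_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}},
\]
where $\Gamma_n=\sum_{k\le n}\gamma_k$.

The main theorem of Honor\'e, Menozzi and Pag\`es \cite[Theorem 2]{HMP} concerns one function $\varphi$ whose first three derivatives are bounded, the third being $\beta$-H\"older. If $\langle b,\nabla\varphi\rangle$ is Lipschitz and $\gamma_k\asymp k^{-\theta}$ with $\theta\in(\frac1{2+\beta},1]$, it gives
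\begin{equation}\label{hmp}
\P\big[\sqrt{\Gamma_n}\,|\nu_n(\cA\varphi)|\ge a\big]\le 2C_n\exp\Big(-c_n\frac{a^2}{2\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2}\Big),\qquad c_n,C_n\to1 .
\end{equation}
They deduce a bound for one Lipschitz source when $\theta>1/2$ \cite[Theorem 7]{HMP}. This requires ellipticity, confluence, $\mathcal C^{1,\beta}$ coefficients and a triangular structure of $\Sigma$. They leave open the problem of taking the supremum over the test functions inside the probability, and so of controlling the Wasserstein distance. Such a control is what one needs when the function to be integrated is chosen after the simulation.

We solve this problem. Theorem \ref{T1} is the uniform version of \eqref{hmp}, and allows $\sigma$ to degenerate. Theorems \ref{T2} and \ref{T3} treat the class of all Lipschitz functions, with ellipticity as the only additional assumption on the diffusion. Theorem \ref{T4} shows that their rates are optimal.

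\subsection{Assumptions and Related Results}

\subsection*{Hypotheses}
\begin{trivlist}
\item[\A{C1}] $\E\exp(\lambda_0|X_0|^2)<\infty$ for some $\lambda_0>0$.
\item[\A{GC}] The $U_k$ are i.i.d., independent of $X_0$, and have the moments of $\mathcal N(0,I_r)$ up to order three. Moreover $\E e^{\lambda g(U_1)}\le e^{\lambda\E g(U_1)+\lambda^2/2}$ for all $\lambda>0$ and all $1$-Lipschitz $g$.
\item[\A{C2}] $b$ and $\sigma$ are Lipschitz, and $\|\sigma\|_\infty:=\sup_x\|\sigma(x)\|<\infty$ (operator norm).
\item[\A{$\mathcal L_V$}] There is a $\mathcal C^2$ function $V$, tending to infinity, with $\inf V>0$ and $D^2V$ bounded, such that $|\nabla V|^2+|b|^2\le C_VV$ and $\cA V\le-\alpha_VV+\beta_V$, where $\alpha_V>0$.
\item[\A{U}] Equation \eqref{sde} has a unique invariant distribution $\nu$.
\end{trivlist}
The steps are non-increasing, $\gamma_k\to0$ and $\Gamma_n\to\infty$. We write \A{A} for all these conditions. They are those of \cite{HMP}, less a smallness condition on the steps. For Lipschitz sources we add:
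\begin{trivlist}
\item[\A{UE}] $\Sigma(x)\ge\underline\sigma I_d$ for all $x$, for some $\underline\sigma>0$.
\end{trivlist}

For smooth $\varphi$ and $\theta>1/3$, the variable $\sqrt{\Gamma_n}\nu_n(\cA\varphi)$ is asymptotically normal with variance $\nu(|\sigma^*\nabla\varphi|^2)$ \cite{LP}. Honor\'e \cite{Ho} obtained \eqref{hmp} with this variance for $a=o(\sqrt{\Gamma_n})$, provided that $|\sigma^*\nabla\varphi|^2$, once centered, is a smooth coboundary too. His bounds also concern one function at a time.

The only Wasserstein rates we know for the occupation measure of such a scheme are those of Chassagneux and Pag\`es \cite{CP}. They treat the larger distance $\mathcal W_2$ and confluent McKean--Vlasov equations. For bounded $\sigma$, their statistical term is $\Gamma_n^{-1/(2(d+3))}$ up to a logarithm. The distance from $\nu$ to the \emph{law} of $X_n$ is a different quantity, studied in \cite{PP1}. For homogeneous chains, concentration of the Wasserstein distance follows from contraction properties \cite{DGW,Bo}, which we do not assume.

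In continuous time, the rate $\rr$ defined below is known from the work of F.-Y. Wang and his coauthors, notably on compact manifolds; see \cite{WWZ}. See \cite{PP2} for general ergodic processes, and \cite{RS,AS} for suprema of additive functionals of diffusions.

The results are stated in Section \ref{S2}. Section \ref{S3} proves the uniform concentration bound. Section \ref{S4} deals with the Poisson equation, Section \ref{S5} with Gaussian innovations, and Section \ref{S6} with lower bounds.

\subsection{Notations}
The constants $c,C>0$ may depend on the model, on the step sequence and on fixed exponents. They do not depend on $n$, on the deviation level, or on cut-off and regularization parameters, unless a subscript says so. ``Outside probability $\epsilon$'' means outside an event of probability at most $\epsilon$.

We write $\Gamma_n^{(\ell)}=\sum_{k\le n}\gamma_k^\ell$, and $\E_k$ for the expectation given $X_0,U_1,\dots,U_k$. The Lipschitz constant of $g$ is $[g]_1$, and $\cW(\mu,\nu)=\sup_{[g]_1\le1}|\mu(g)-\nu(g)|$. The norm $\|u\|_{C^j}$ is the sum of the sup-norms of the derivatives of order $0,\dots,j$, and $H^\lambda$ is the $L^2$ Sobolev space. Set
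\[
w(x)=(1+|x|^2)^{1/2},\qquad \zeta_k=w(X_{k-1})+|U_k|.
\]
Then $|X_k-X_{k-1}|\le C\sqrt{\gamma_k}\zeta_k$, and $w\le C\zeta_k$ on the segment $[X_{k-1},X_k]$. If $F\ge0$ is non-decreasing and $F(\lambda t)\le\lambda^jF(t)$ for $\lambda\ge1$, then $\zeta_k\le w(X_{k-1})(1+|U_k|)$ gives
\begin{equation}\label{cond}
\E_{k-1}F(\zeta_k)\le C_jF(w(X_{k-1}))\le C_jF(\zeta_k).
\end{equation}

Fix a smooth radial $\chi$ with $\one_{|x|\le1}\le\chi\le\one_{|x|\le2}$, and put $\chi_R=\chi(\cdot/R)$. For $\delta\in(0,1]$, let $u_\delta=u\star\eta_\delta$, where $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$ and $\eta$ is a smooth even probability density supported in the unit ball.

For $\beta\in(0,1]$, the norm $\|u\|_{\Lambda^{3+\beta}}$ is $\|u\|_{C^3}$ plus the $\beta$-H\"older modulus of $D^3u$. For $\beta=0$ we use the Zygmund norm
\[
\|u\|_{\Lambda^3}=\|u\|_{C^2}+\sup_{x,\,z\neq0}|z|^{-1}\|D^2u(x+z)+D^2u(x-z)-2D^2u(x)\|.
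\]
For $\beta\in[0,1]$ and $\|u\|_{\Lambda^{3+\beta}}\le1$, the usual estimates for an even mollifier read
\begin{equation}\label{moll}
\|u-u_\delta\|_{C^2}\le C\delta^{1+\beta},\qquad \|u_\delta\|_{C^j}\le C_j\delta^{3+\beta-j}\quad(j\ge4).
\end{equation}

\section{Main results}\label{S2}

\subsection{Uniform non-asymptotic Gaussian concentration}
For $\beta\in[0,1]$ and $p\ge0$, set
\[
\|\varphi\|_{\beta,p}=\|w^{-1}\varphi\|_\infty+\|w^{-1}\cA\varphi\|_\infty+\|w^{-2}\nabla\varphi\|_\infty+\|w^{-p}\varphi\|_{\Lambda^{3+\beta}}.
\]
The test functions of \cite[Theorem 2]{HMP} satisfy $\|\varphi\|_{\beta,1}<\infty$. For a class $\Phi$ of functions, define
\[
S_n(\Phi)=\sqrt{\Gamma_n}\sup_{\varphi\in\Phi}|\nu_n(\cA\varphi)|,\qquad v(\Phi)^2=\sup_{\varphi\in\Phi}\nu(|\sigma^*\nabla\varphi|^2).
\]
The cost of the supremum is measured by
\[
\rr_\beta(T)=\begin{cases}T^{-1/2},&d<4+2\beta,\\ T^{-1/2}\log(e+T),&d=4+2\beta,\\ T^{-(1+\beta)/(d-2)},&d>4+2\beta.\end{cases}
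\]

\begin{theo}\label{T1}
Assume \A{A}. Let $\Phi$ be bounded for $\|\cdot\|_{\beta,p}$, with diameter $\dd$. There is a constant $K$ and, for each $\varepsilon>0$, a constant $K_\varepsilon$ with the following property. Set
\[
m_n=K\Big(\dd\sqrt{\Gamma_n}\,\rr_\beta(\Gamma_n)+\frac{\Gamma_n^{(\frac{3+\beta}2)}}{\sqrt{\Gamma_n}}+\Gamma_n^{-1/5}\Big),\qquad C_n=1+\frac K{\Gamma_n}.
\]
Then the inequality
\begin{equation}\label{main}
\P\big[S_n(\Phi)\ge m_n+a\big]\le2C_n\exp\Big(-\frac{a^2}{2\mathsf v^2}\Big)
\end{equation}
holds in each of the following cases.

\smallskip\noindent$(a)$ {\bf All deviations:} $\mathsf v=K$, $n\ge1$ and $a>0$.

\smallskip\noindent$(b)$ {\bf Gaussian range:} $\mathsf v=v(\Phi)+\varepsilon$, $n\ge K_\varepsilon$ and $0<a\le\sqrt{\Gamma_n}/K_\varepsilon$.

\smallskip\noindent$(c)$ {\bf All deviations, explicit constant:} $\mathsf v=\|\sigma\|_\infty\sup_\Phi\|\nabla\varphi\|_\infty+\varepsilon$, $n\ge K_\varepsilon$ and $a>0$, provided that $\|\nabla\varphi\|_{C^2}+[\langle b,\nabla\varphi\rangle]_1$ is bounded on $\Phi$.
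\end{theo}

\begin{remark}
Let $\Phi=\{\varphi\}$ and $\gamma_k\asymp k^{-\theta}$ with $\theta>1/(2+\beta)$. Then $\dd=0$ and $m_n\to0$. Since $(a-m_n)_+^2\ge(1-m_n)a^2-m_n$, case $(c)$ gives back \eqref{hmp}. Case $(b)$ gives back the bound of \cite{Ho}, and the restricted-range statement of \cite[Theorem 2(a)(ii)]{HMP}. For an arbitrary bounded class, $m_n$ stays bounded as soon as $d<4+2\beta$ and $\theta\ge1/(2+\beta)$. At $\theta=1/(2+\beta)$, this deterministic shift takes the place of the random recentering used in \cite{HMP}.
\end{remark}

\subsection{Lipschitz sources and the Wasserstein distance}
Under \A{UE}, each Lipschitz $f$ has a Poisson solution $\varphi_f$, with $\cA\varphi_f=f-\nu(f)$ (Proposition \ref{P1}). Put
\[
v_*^2=\sup_{[f]_1\le1}\nu(|\sigma^*\nabla\varphi_f|^2),\qquad
\rr(T)=\begin{cases}T^{-1/2},&d\le3,\\ T^{-1/2}\sqrt{\log(e+T)},&d=4,\\ T^{-1/(d-2)},&d\ge5.\end{cases}
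\]

\begin{theo}[General innovations]\label{T2}
Assume \A{A} and \A{UE}, and set
\[
\rho_n=\rr(\Gamma_n)+\Gamma_n^{(3/2)}/\Gamma_n .
\]
There is a constant $K$ such that, for all $n\ge1$ and $a>0$,
\begin{equation}\label{W1a}
\P\Big[\cW(\nu_n,\nu)\ge K\rho_n+\frac a{\sqrt{\Gamma_n}}\Big]\le\exp\Big(-\frac{a^2}K\Big).
\end{equation}
For each $\varepsilon>0$ there is $K_\varepsilon$ such that, for $n\ge K_\varepsilon$ and $0<a\le\sqrt{\Gamma_n}/K_\varepsilon$,
\begin{equation}\label{W1b}
\P\Big[\cW(\nu_n,\nu)\ge K_\varepsilon\rho_n+\frac a{\sqrt{\Gamma_n}}\Big]\le\exp\Big(-\frac{a^2}{2(v_*+\varepsilon)^2}\Big).
\end{equation}
\end{theo}

\begin{theo}[Gaussian innovations]\label{T3}
Assume in addition that $U_1$ is Gaussian and that $\gamma_k\asymp k^{-\theta}$, $\theta\in(0,1]$. Then \eqref{W1a} and \eqref{W1b} hold with
\[
\rho_n=\rr(\Gamma_n)+n^{-1/d}+\gamma_n .
\]
\end{theo}

In both theorems $\E\,\cW(\nu_n,\nu)\le C\rho_n$. Theorem \ref{T3} has two notable consequences. If $d\le3$, then $\sqrt{\Gamma_n}\,\cW(\nu_n,\nu)$ is sub-Gaussian, uniformly in $n$, for every $\theta\ge1/3$. If $d\ge3$, then $\rho_n\asymp n^{-1/d}$ for $\theta=1/d$. This remains true for $\theta\in[\frac14,\frac12)$ when $d=4$, and for $\theta\in[\frac1d,\frac2d]$ when $d\ge5$.

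\subsection{Optimality}

\begin{theo}\label{T4}
Let $\gamma_k\asymp k^{-\theta}$, $\theta\in(0,1]$.

\smallskip\noindent$(a)$ Assume \A{A} and \A{UE}, and that $d\ge3$ or $\theta>1/3$. Then, for large $n$,
\[
\E\,\cW(\nu_n,\nu)\ge c\big(\rr(\Gamma_n)+n^{-1/d}\big).
\]

\noindent$(b)$ Let $b(x)=-x/2$, $\sigma=I_d$ and $\gamma_1\le1$, with $X_0$ and $U_1$ standard Gaussian. Then $\E\,\cW(\nu_n,\nu)\ge c\gamma_n$ for $n\ge2$.

\smallskip\noindent$(c)$ Let $\theta<1/2$, $\gamma_k=2^{-\theta\lceil\log_2k\rceil}$, $\sigma=I_d$ and $X_0=0$, with $U_1$ uniform on $\{-1,1\}^d$. For every sequence $\epsilon_n\to0$, there is a drift satisfying \A{A} such that $\E\,\cW(\nu_n,\nu)\ge\epsilon_n\sqrt{\gamma_n}$ for infinitely many $n$.
\end{theo}

Thus the rate of Theorem \ref{T3} is attained for all $d$ and $\theta$. It is the exact order for \emph{every} admissible diffusion when $\theta>1/3$, and also when $d\ge3$ and $\theta\ge1/d$. The rates of Theorems \ref{T2} and \ref{T3} differ only for $\theta<\min(\frac12,\frac2d)$. The former is then of order $\sqrt{\gamma_n}$, and by $(c)$ no faster rate holds for all the models it covers. In particular, Theorem \ref{T3} is false for Bernoulli innovations.

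\begin{remark}
We do not compute $K$ and $K_\varepsilon$, and Theorem \ref{T1}$(b)$ uses a compactness argument. We make no claim about the optimality of $\rr_\beta$ for $\beta>0$.
\end{remark}

\section{Proof of the concentration result (Theorem \ref{T1})}\label{S3}

\subsection{Strategy}
As in \cite{LP,HMP}, we split $\Gamma_n\nu_n(\cA\varphi)$ into a martingale and remainders. Before doing so, we mollify $\varphi$ and cut it off at a radius $R$ that depends on the deviation level. Lemma \ref{L1} shows that polynomial weights are then harmless. The martingale becomes an affine function on a Sobolev space, and Lemma \ref{L2} bounds its supremum with no loss in the variance.

\subsection{Controls on the martingale and the remainders}
The four lemmas below are proved in Section \ref{STec}.

\begin{lemme}[Truncated moments]\label{L1}
We have $V\asymp w^2$ and $\sup_k\E e^{cw(X_k)^2}<\infty$, and $\nu$ has moments of all orders. Let $N\ge0$, $l\ge0$, $R\ge1$ and $y>0$. Outside probability $C_Ne^{-y}$,
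\[
\sum_{k=l+1}^m\gamma_k\zeta_k^2(\zeta_k\wedge R)^N\le C_N\big(\Gamma_m-\Gamma_l+R^Ny\big)\qquad\text{for all }m>l.
\]
\end{lemme}

The method of the next lemma is not new. It is the Gaussian mixture (PAC-Bayesian) argument of Catoni and Giulini \cite{CG}, in time-uniform form as in \cite{CWR}, applied to the supermartingale of Bercu and Touati \cite{BT}.

\begin{lemme}[Suprema of martingales]\label{L2}
Let $\cH$ be a separable Hilbert space. Let $(z_k,\xi_k)_{k\le n}$ be square integrable martingale differences in $\R\times\cH$, for a filtration with conditional expectations $\E_k$. Set $Z_k(h)=z_k+\langle\xi_k,h\rangle$ and
\[
B(h)=\sum_{k\le n}\big(Z_k(h)^2+\E_{k-1}Z_k(h)^2\big),\qquad \mathcal T=\sum_{k\le n}\big(\|\xi_k\|^2+\E_{k-1}\|\xi_k\|^2\big).
\]
Fix $A\ge0$ and $B_0,\mathcal T_0,y>0$. Outside probability $2e^{-y}$, if $\mathcal T\le\mathcal T_0$, then every $h$ with $\|h\|\le A$ and $B(h)\le B_0$ satisfies
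\[
\max_{m\le n}\Big|\sum_{k\le m}Z_k(h)\Big|\le\sqrt{2B_0y}+A\sqrt{\mathcal T_0}.
\]
If $\log\E_{k-1}e^{\lambda Z_k(h)}\le\frac{\lambda^2}2\E_{k-1}Z_k(h)^2$ for all $k,h$ and $\lambda\in\R$, the same holds with $B(h)=\sum_k\E_{k-1}Z_k(h)^2$.
\end{lemme}

Let $\cH^\lambda_\delta$ be the Hilbert space with squared norm $\|h\|_{H^\lambda}^2+\delta^{2d}\|h\|^2_{H^{\lambda+d}}$.

\begin{lemme}[Sobolev bounds]\label{L3}
For $j\in\{0,1\}$, $\lambda\ge j$ and $\delta\in(0,1]$,
\begin{equation}\label{sob}
\|h\|_{C^j}^2\le C\|h\|^2_{\cH^\lambda_\delta}\sum_{1\le2^i\le1/\delta}2^{i(d+2j-2\lambda)},\qquad \|g_\delta\|_{\cH^\lambda_\delta}\le C\|g\|_{H^\lambda}.
\end{equation}
Let $\delta=2^{-J}$, $\kappa=2+\frac\beta2+\frac d4$ and $\Theta=\sum_{i=0}^J2^{i(d/2-2-\beta)}$. Then
\begin{equation}\label{sob2}
\|h\|_{C^1}^2\le C\Theta\|h\|^2_{\cH^\kappa_\delta},\qquad \|w^{-d}u_\delta\|^2_{\cH^\kappa_\delta}\le C\Theta\|u\|^2_{\Lambda^{3+\beta}}.
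\end{equation}
\end{lemme}

\begin{lemme}[Local bias]\label{L4}
If $\psi=\chi_Rw^pu$, with $R\ge1$ and $\|u\|_{\Lambda^{3+\beta}}\le1$, then
\[
\big|\E_{k-1}\psi(X_k)-\psi(X_{k-1})-\gamma_k\cA\psi(X_{k-1})\big|\le C\gamma_k^{\frac{3+\beta}2}\zeta_k^2(\zeta_k\wedge R)^{p+2}.
\]
\end{lemme}

\begin{proof}[Proof of Theorem \ref{T1}]
By homogeneity we may assume that $\Phi$ lies in the unit ball $\mathcal B$ of $\|\cdot\|_{\beta,p}$. Fix $n$ and $y_0>0$. Set $y=y_0+\log(e+\Gamma_n)$, so that $y\ge1$ and $e^{-y}\le e^{-y_0}/\Gamma_n$.

Suppose first that $y>\Gamma_n$. Then either $y\le2y_0$ or $\Gamma_n\le C$. We use $|\cA\varphi|\le w$, the Cauchy--Schwarz inequality and Lemma \ref{L1} with $N=0$. Outside probability $Ce^{-y}$,
\begin{equation}\label{large}
S_n(\Phi)\le\Big(\sum_{k\le n}\gamma_k\zeta_k^2\Big)^{1/2}\le C\sqrt y\le C\big(\sqrt{y_0}+\Gamma_n^{-1/5}\big).
\end{equation}
In Steps 1 to 4 we assume that $\tau:=y/\Gamma_n\le1$.

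\smallskip\noindent\emph{Step 1: localization.}
Set $q=2p+2d$, $R=\tau^{-1/(4q)}$ and $H_k=\zeta_k^2(\zeta_k\wedge R)^q$. Apply Lemma \ref{L1} with $N=4q$. Apply it also with $N=q$, and sum by parts against the non-increasing sequence $\gamma_k^{\ell-1}$. Outside probability $Ce^{-y}$, we get for $\ell\in[1,2]$
\begin{equation}\label{good}
\sum_{k\le n}\gamma_k\zeta_k^2\one_{\zeta_k\ge R}\le C\tau\Gamma_n,\qquad
\sum_{k\le n}\gamma_k^\ell H_k\le C\big(\Gamma_n^{(\ell)}+\tau^{3/4}\Gamma_n\big).
\end{equation}
We work on this event.

\smallskip\noindent\emph{Step 2: regularization.}
Take $\delta=2^{-J}\asymp(e+\Gamma_n)^{-1/\max(2,d-2)}$. In each of the three cases defining $\rr_\beta$,
\begin{equation}\label{rate}
\Theta+\delta^{1+\beta}\sqrt{\Gamma_n}\le C\sqrt{\Gamma_n}\,\rr_\beta(\Gamma_n).
\end{equation}
Fix $\varphi_0\in\Phi$, and put $\psi_h=\chi_R(\varphi_0+w^{p+d}h)$ for $h\in\cH:=\cH^\kappa_\delta$. With each $\varphi\in\Phi$ we associate
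\[
u=w^{-p}(\varphi-\varphi_0),\qquad h=w^{-d}u_\delta,\qquad \psi=\psi_h .
\]
By \eqref{sob2}, $\|h\|_\cH\le C\dd\sqrt\Theta$. Lemma \ref{L4} applies to $\psi/3$. The derivatives of $\psi$ of order at most two are bounded by $C(w\wedge R)^p$. In particular $\|\psi\|_\infty\le C\tau^{-1/4}\le C\tau^{3/4}\Gamma_n$.

We have $\varphi-\psi=(1-\chi_R)\varphi+\chi_Rw^p(u-u_\delta)$. The bounds $|\cA\chi_R|\le C$, $|\nabla\chi_R|\le C/R$ and \eqref{moll} give
\begin{equation}\label{cut}
\begin{split}
\big|\cA\big((1-\chi_R)\varphi\big)\big|&\le Cw\one_{w\ge R},\\
\big|\cA\big(\chi_Rw^p(u-u_\delta)\big)\big|&\le C\dd\,\delta^{1+\beta}(w\wedge R)^{p+1}.
\end{split}
\end{equation}
Summing the bound of Lemma \ref{L4} over $k$ and using \eqref{good}, we obtain for all $\varphi\in\Phi$
\begin{equation}\label{dec}
\Big|\Gamma_n\nu_n(\cA\varphi)+\sum_{k\le n}\big(\psi(X_k)-\E_{k-1}\psi(X_k)\big)\Big|\le C\Big(\dd\,\delta^{1+\beta}\Gamma_n+\Gamma_n^{(\frac{3+\beta}2)}+\tau^{3/4}\Gamma_n\Big).
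\end{equation}

\smallskip\noindent\emph{Step 3: the martingale, and proof of $(a)$.}
For $h\in\cH$, write $\psi_h(X_k)-\E_{k-1}\psi_h(X_k)=Z_k'(h)+Z_k''(h)$, where
\begin{gather*}
Z_k'(h)=\sqrt{\gamma_k}\langle\sigma^*\nabla\psi_h(X_{k-1}),U_k\rangle,\qquad Z_k''(h)=\Upsilon_k(h)-\E_{k-1}\Upsilon_k(h),\\
\Upsilon_k(h)=\psi_h(X_k)-\psi_h(X_{k-1})-\langle\nabla\psi_h(X_{k-1}),X_k-X_{k-1}\rangle .
\end{gather*}
Both $Z'_k$ and $Z''_k$ are affine in $h$. By \eqref{sob2},
\[
|\nabla(\chi_Rw^{p+d}h)|\le C\sqrt\Theta\,(w\wedge R)^{p+d}\|h\|_\cH .
\]
With \eqref{cond}, their linear parts therefore have squared norm at most $C\Theta\gamma_kH_k$. Hence $\mathcal T\le C\Theta\Gamma_n$ for both.

If $h$ is associated with some $\varphi\in\Phi$, the bounds on $\nabla\psi$ and $D^2\psi$ give
\[
\Upsilon_k(h)^2\le C\gamma_k\zeta_k^2(\zeta_k\wedge R)^{2p}(1\wedge\gamma_k\zeta_k^2)\le C\gamma_k^2H_k+CR^q\gamma_k\zeta_k^2\one_{\zeta_k\ge R}.
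\]
By \eqref{cond} and \eqref{good}, $Z''$ then satisfies $B(h)\le B_0:=C(\Gamma_n^{(2)}+\tau^{3/4}\Gamma_n)$. We apply Lemma \ref{L2} to $Z''$ at level $y$. Note that $\sqrt{2B_0y}\le B_0+y$, which is of the order of the right-hand side of \eqref{dec} at most.

By \A{GC}, the last assertion of Lemma \ref{L2} applies to $Z'$, with $B(h)=\Gamma_n\nu_n(|\sigma^*\nabla\psi_h|^2)$. We use it at level $y_0$ with $B_0=\Gamma_n\bar v^2$, where $\bar v>0$ is deterministic. Outside probability $2e^{-y_0}+Ce^{-y}$, the condition
\begin{equation}\label{var}
\nu_n(|\sigma^*\nabla\psi|^2)\le\bar v^2\quad\text{for all }\varphi\in\Phi
\end{equation}
therefore implies
\begin{equation}\label{final}
\begin{split}
S_n(\Phi)&\le\bar v\sqrt{2y_0}+C\Big(\dd\,\Theta+\dd\,\delta^{1+\beta}\sqrt{\Gamma_n}+\frac{\Gamma_n^{(\frac{3+\beta}2)}}{\sqrt{\Gamma_n}}+\tau^{3/4}\sqrt{\Gamma_n}\Big)\\
&<(\bar v+C\tau^{1/4})\sqrt{2y_0}+m_n .
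\end{split}
\end{equation}
Here $K$ is large enough, and we used \eqref{rate} and $\tau^{3/4}\sqrt{\Gamma_n}\le\tau^{1/4}\sqrt{y_0}+C\Gamma_n^{-1/5}$. By \eqref{good}, condition \eqref{var} holds with $\bar v=C$. Together with \eqref{large}, this proves $(a)$.

\smallskip\noindent\emph{Step 4: proof of $(b)$.}
Since $\tau\ge1/\Gamma_n$, letting $\tau\to0$ forces $n\to\infty$, $\delta\to0$ and $R\to\infty$. Below, $o(1)$ is deterministic and tends to $0$ with $\tau$. Apply $(a)$ to $\mathcal B$. Outside a further probability $Ce^{-y}$, we have $\sup_{g\in\mathcal B}|\nu_n(\cA g)|\le o(1)$. Also $\nu_n(w^2)\le C$ by \eqref{good}.

The set $\{\mu:\mu(w^2)\le C\}$ is compact for $\cW$. By Echeverr\'{\i}a's theorem \cite[Theorem 4.9.17]{EK}, a probability $\mu$ with $\mu(\cA g)=0$ for all $g\in\mathcal C_c^\infty$ is invariant. By \A{U} it equals $\nu$. It follows that $\cW(\nu_n,\nu)\le o(1)$ on our event.

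Fix $L\ge1$, and let $\tau$ be so small that $R\ge2L$. By \eqref{good}, $\nu_n((1-\chi_L)|\sigma^*\nabla\psi|^2)\le CL^{-2}$. On the support of $\chi_L$ we have $|\nabla\psi-\nabla\varphi|\le C_L\delta$. Moreover $[\chi_L|\sigma^*\nabla\varphi|^2]_1\le C_L$. Hence
\[
\nu_n(|\sigma^*\nabla\psi|^2)\le v(\Phi)^2+CL^{-2}+C_L\big(\delta+\cW(\nu_n,\nu)\big).
\]
Taking $L$ large and then $\tau$ small, we get \eqref{var} with $\bar v=v(\Phi)+\varepsilon/2$. Choosing $y_0=a^2/(2(v(\Phi)+\varepsilon)^2)$ in \eqref{final} proves $(b)$.

\smallskip\noindent\emph{Step 5: proof of $(c)$.}
Put $v_\infty=\|\sigma\|_\infty\sup_\Phi\|\nabla\varphi\|_\infty\ge v(\Phi)$. By $(b)$, we may assume that $A:=a/\sqrt{\Gamma_n}\ge c_\varepsilon$. We now take $y=a^2/(2(v_\infty+\varepsilon/2)^2)$. By Lemma \ref{L1}, outside probability $Ce^{-y}$,
\[
\nu_n(w^2)\le C_\varepsilon A^2,\qquad w(X_0)+w(X_n)\le C_\varepsilon a .
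\]
The functions $x\mapsto A^{-1}(\cA\varphi)(Ax)$ are uniformly Lipschitz, and bounded at $0$ by $C_\varepsilon$. They thus lie in a set, independent of $A$, which is compact for the norm $\|w^{-2}\cdot\|_\infty$. Given $\varepsilon'>0$, there is therefore a deterministic $\Phi'\subset\Phi$, with at most $C_{\varepsilon,\varepsilon'}$ elements, such that $S_n(\Phi)\le S_n(\Phi')+\varepsilon'a$ on this event.

For $\varphi\in\Phi'$ we argue as in \cite{HMP}. Since $b$ and $\langle b,\nabla\varphi\rangle$ are Lipschitz,
\[
|\langle\nabla\varphi(x+tb(x))-\nabla\varphi(x),b(x)\rangle|\le Ct\,w(x).
\]
A second order expansion in the noise around $x+\gamma_kb(x)$ then gives
\[
|\E_{k-1}\varphi(X_k)-\varphi(X_{k-1})-\gamma_k\cA\varphi(X_{k-1})|\le C\gamma_k^{3/2}w(X_{k-1}).
\]
Moreover $\varphi(X_k)$ is a $\sqrt{\gamma_k}v_\infty$-Lipschitz function of $U_k$. We bound the martingale by \A{GC} and Chernoff's inequality, and the remainder by the Cauchy--Schwarz inequality. Outside a further probability $2e^{-y}$,
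\[
\sqrt{\Gamma_n}|\nu_n(\cA\varphi)|\le\frac{v_\infty}{v_\infty+\varepsilon/2}\,a+C_\varepsilon a\Big(\frac{1+\Gamma_n^{(2)}}{\Gamma_n}\Big)^{1/2}.
\]
For $\varepsilon'$ small and $n$ large, it follows that $\P[S_n(\Phi)\ge a]\le C_\varepsilon e^{-y}$. As $a^2\ge c_\varepsilon^2\Gamma_n\to\infty$, this is at most $\exp(-a^2/(2(v_\infty+\varepsilon)^2))$ for large $n$.
\end{proof}

\subsection{Proof of the Technical Lemmas}\label{STec}

\begin{proof}[Proof of Lemma \ref{L1}]
The function $\sqrt V$ is Lipschitz, so $V\le Cw^2$. From $\langle b,\nabla V\rangle\le-\alpha_VV+C$ and $|b|\le C\sqrt V$, we get $|\nabla\sqrt V|\ge2c$ outside a ball. A minimizer $z$ of $\sqrt{V(z)}+c|z-x|$ must lie in that ball, and $\sqrt{V(x)}\ge c|z-x|$. Thus $V\asymp w^2$. The moments of $\nu$ are finite because $\cA V^j\le-c_jV^j+C_j$ for $j\ge1$.

Set $\omega=(V/(V+R^2))^{N/2}\asymp(1\wedge w/R)^N$ and $\Psi=V\omega$. Differentiation gives, uniformly in $R$,
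\[
|\nabla\Psi|^2\le C\Psi,\qquad\|D^2\Psi\|\le C\omega,\qquad\langle b,\nabla\Psi\rangle\le-\alpha_V\Psi+C\omega .
\]
Write $x=X_{k-1}$, $Q_k=\zeta_k^2(1\wedge\zeta_k/R)^N$ and $\Xi_k=|U_k|^2(1\wedge\zeta_k/R)^N$. Separating the cases $|U_k|\le w(x)$ and $|U_k|>w(x)$ shows that $Q_k\le C(\Psi(x)+\Xi_k)$. Taylor's formula then gives
\[
\Psi(X_k)-\Psi(x)\le\gamma_k\big[(C\gamma_k-\alpha_V)\Psi(x)+C\omega(x)+C\Xi_k\big]+\sqrt{\gamma_k}\langle\sigma^*\nabla\Psi(x),U_k\rangle .
\]
We have $\Xi_k\le|U_k|^2\min\big(1,C\omega(x)(1+|U_k|)^N\big)$. Using $e^z\le1+ze^z$, we get $\E_{k-1}e^{t\Xi_k}\le e^{Ct\omega(x)}$ for small $t>0$. The linear term is controlled by \A{GC}. Finally $C\omega\le\alpha_V\Psi/4+C'R^{-N}$. By the Cauchy--Schwarz inequality, there are $c$ and $k_0$ such that, for all small $\lambda>0$ and all $k>k_0$,
\begin{equation}\label{lyap}
\E_{k-1}e^{\lambda(\Psi(X_k)+c\gamma_kQ_k)}\le\exp\big(\lambda(1-\alpha_V\gamma_k/2)\Psi(X_{k-1})+C\lambda\gamma_kR^{-N}\big).
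\end{equation}
For $k\le k_0+1$, the variable $\zeta_k$ is bounded by $C(w(X_0)+\sum_{i\le k_0+1}|U_i|)$, which is sub-Gaussian. Taking $N=0$ in \eqref{lyap}, Jensen's inequality and induction give $\sup_k\E e^{\lambda V(X_k)}<\infty$ for small $\lambda$, as in \cite[Proposition 1]{HMP}.

For general $N$ and $l\ge k_0$, \eqref{lyap} shows that
\[
\exp\Big(\lambda\Psi(X_m)+\lambda c\sum_{k=l+1}^m\gamma_kQ_k-C\lambda R^{-N}(\Gamma_m-\Gamma_l)\Big),\qquad m\ge l,
\]
is a supermartingale. Its initial mean is at most $C$, because $\Psi\le V$. The maximal inequality gives the claim. If $l<k_0$, we add the terms $k\le k_0$, whose sum is at most $CR^Ny$ outside probability $Ce^{-y}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $B_m(h)$ be the $m$-th partial sum of $B(h)$, and let $\lambda>0$. For real $z$ we have $e^{z-z^2/2}\le1+z+z^2/2$. Hence
\[
\mathcal E_m(h)=\exp\Big(\lambda\sum_{k\le m}Z_k(h)-\frac{\lambda^2}2B_m(h)\Big)
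\]
is a supermartingale. In the setting of the last assertion, this holds by assumption.

Let $G$ be an independent centered Gaussian vector, with covariance $\varsigma\,{\rm Id}$, in a finite dimensional subspace $\cH'$. Outside probability $e^{-y}$, the supermartingale $\E_G\mathcal E_m(G)$ stays below $e^y$. For $h\in\cH'$, a translation of the Gaussian measure and Jensen's inequality then give
\[
y\ge\E_G\log\mathcal E_m(h+G)-\frac{\|h\|^2}{2\varsigma}\ge\lambda\sum_{k\le m}Z_k(h)-\frac{\lambda^2}2\big(B(h)+\varsigma\mathcal T\big)-\frac{\|h\|^2}{2\varsigma}.
\]
Consider the event that the last expression exceeds $y$ for some $m\le n$ and some $h\in\cH'$. It increases with $\cH'$. By density, its probability is still at most $e^{-y}$ when $\cH'$ is replaced by $\cH$. Choose $\lambda=\sqrt{2y/B_0}$ and $\lambda\varsigma=A/\sqrt{\mathcal T_0}$, and repeat the argument with $-Z_k$. If $A=0$, use $\mathcal E_m(0)$ directly.
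\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|h\|^2_{C^j}\le C\|h\|^2_{\cH^\lambda_\delta}\int_{\R^d}\frac{(1+|\xi|)^{2j-2\lambda}}{1+(\delta|\xi|)^{2d}}\,d\xi .
\]
This gives the first bounds in \eqref{sob} and \eqref{sob2}. The second bound in \eqref{sob} follows from $\delta^d(1+|\xi|)^d|\hat\eta(\delta\xi)|\le C$.

Now let $s=3+\beta$ and $\|u\|_{\Lambda^s}\le1$. Write $w^{-d}u_\delta=\sum_{i=0}^Jg_i$, with $g_0=w^{-d}(u\star\eta)$ and $g_i=w^{-d}(u_{2^{-i}}-u_{2^{1-i}})$. The function $w^{-d}$ and all its derivatives are in $L^2$. So \eqref{moll} gives $\|g_i\|_{H^\lambda}\le C_\lambda2^{i(\lambda-s)}$ for $\lambda=2$ and for integers $\lambda\ge4$. By interpolation this holds for all $\lambda\ge2$. For $\lambda\ge9/4$ and $i\le i'$, it follows that
\[
|\langle g_i,g_{i'}\rangle_{H^\lambda}|\le\|g_i\|_{H^{\lambda+1/4}}\|g_{i'}\|_{H^{\lambda-1/4}}\le C2^{-(i'-i)/4}2^{(i+i')(\lambda-s)}.
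\]
Hence $\|w^{-d}u_\delta\|^2_{H^\lambda}\le C\sum_{i\le J}2^{2i(\lambda-s)}$. We apply this with $\lambda=\kappa$ and $\lambda=\kappa+d$, noting that $\kappa\ge9/4$ and $2(\kappa-s)=d/2-2-\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Write $x=X_{k-1}$, $\gamma=\gamma_k$ and $z=X_k-x$. Split $\psi=\psi'+\psi''$, where $\psi''=\chi_Rw^pu_\delta$ and $\delta=\sqrt{\gamma/\gamma_1}$.

By \eqref{moll}, $\|D^2\psi'\|\le C\gamma^{(1+\beta)/2}(w\wedge R)^p$. A first order Taylor expansion and \eqref{cond} give the claim for $\psi'$.

The derivatives of $\psi''$ of order at most four are bounded by $C\gamma^{(\beta-1)/2}(w\wedge R)^p$. By \A{GC}, $\E_{k-1}z=\gamma b(x)$, and
\[
\E_{k-1}z^{\otimes2}=\gamma\Sigma(x)+O(\gamma^2w(x)^2),\qquad \E_{k-1}z^{\otimes3}=O(\gamma^2w(x)^3),\qquad|z|^4\le C\gamma^2\zeta_k^4 .
\]
A third order expansion thus bounds the error by $C\gamma^{(3+\beta)/2}w(x)^{p+4}$. This suffices when $|x|\le2R$.

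When $|x|>2R$, the function $\psi''$ vanishes near $x$. Hence $|\psi''(x+z)|\le C\gamma^{(\beta-1)/2}R^p(1\wedge|z|^4)$. We conclude by noting that $1\wedge|z|^4\le C\gamma^2(w(x)^2+|U_k|^4)$.
\end{proof}

\section{Smoothness Results for the Poisson Problem (Proof of Theorem \ref{T2})}\label{S4}
From now on \A{UE} is in force. With Lipschitz data, the third derivatives of $\varphi_f$ need not be bounded. The next lemma provides a substitute. Set
\[
\NN(u)=\|u\|_{C^2}+[\Tr(\Sigma D^2u)]_1 .
\]

\begin{lemme}\label{L5}
For $u\in\mathcal C^2$,
\[
\|u\|_{\Lambda^3}+\sup_{\delta\le1}\NN(u_\delta)+\sup_x\|u\|_{H^3(B(x,1))}\le C\,\NN(u).
\]
\end{lemme}

\begin{proof}
Assume $\NN(u)\le1$ and fix $x_0$. The function
\[
F=\Tr(\Sigma(x_0)D^2u)=\Tr(\Sigma D^2u)+\Tr\big((\Sigma(x_0)-\Sigma)D^2u\big)
\]
satisfies $|F(x)-F(x_0)|\le C|x-x_0|$.

For $j\ge1$, the $j$-th Littlewood--Paley block of $\partial_{i}\partial_{i'}u$ equals $2^{jd}\mathcal K(2^j\cdot)\star F$. Here $\hat{\mathcal K}(\xi)$ is $\xi_i\xi_{i'}/\langle\Sigma(x_0)\xi,\xi\rangle$ times a fixed smooth function supported in an annulus. So $\mathcal K$ is a Schwartz function, uniformly in $x_0$, and has zero integral. The value of the block at $x_0$ is therefore $O(2^{-j})$. Since $x_0$ is arbitrary, the dyadic characterization of the Zygmund class gives $\|u\|_{\Lambda^3}\le C$.

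In the same way, $\Tr(\Sigma D^2\partial_iu_\delta)(x_0)=(\partial_i\eta_\delta\star F)(x_0)=O(1)$. This bounds $\NN(u_\delta)$. The interior estimate \cite[Theorem 9.11]{GT} reads
\[
\|g\|_{H^2(B(x,1))}\le C\big(\|g\|_{L^2(B(x,2))}+\|\Tr(\Sigma D^2g)\|_{L^2(B(x,2))}\big).
\]
We apply it to $g=\partial_iu_\delta$ and let $\delta\to0$.
\end{proof}

\begin{prop}\label{P1}
$(i)$ If $[f]_1\le1$, then $\varphi_f=-\int_0^\infty(P_tf-\nu(f))dt$ is a $\mathcal C^2$ solution of $\cA\varphi_f=f-\nu(f)$. It satisfies
\[
|\varphi_f|\le Cw,\quad|\nabla\varphi_f|\le Cw^2,\quad\|D^2\varphi_f\|\le Cw^3,\quad|\nabla\Tr(\Sigma D^2\varphi_f)|\le Cw^4\ \text{ a.e.}
\]
$(ii)$ The measure $\nu$ has a positive, bounded, continuous density $\pp\in H^1_{\rm loc}$. For every $j$, $w^j(\pp+|\nabla\pp|)\in L^2$.
\end{prop}

\begin{proof}
$(i)$ We have $\cA\sqrt V\le-c\sqrt V+C$, and by ellipticity compact sets are small for $P_1$. The exponential ergodic theorem \cite[Theorem 6.1]{MT} gives $|P_tg-\nu(g)|\le Ce^{-ct}w$ whenever $|g|\le w$. Hence $\varphi_f$ is continuous, $|\varphi_f|\le Cw$, and $\varphi_f(Y_t)-\int_0^t(f(Y_s)-\nu(f))ds$ is a martingale.

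On any ball, the equation $\cA u=f-\nu(f)$ with boundary values $\varphi_f$ has a classical solution \cite[Theorem 6.13]{GT}. By optional stopping, this solution is $\varphi_f$.

The function $z\mapsto\varphi_f(x+z/w(x))$ solves an elliptic equation in the unit ball. The coefficients and the source of this equation are bounded and Lipschitz, uniformly in $x$. The interior Schauder estimate \cite[Theorem 6.2]{GT} bounds its first two derivatives at $0$ by $Cw(x)$. This gives the bounds on $\nabla\varphi_f$ and $D^2\varphi_f$. The last bound follows from $\Tr(\Sigma D^2\varphi_f)=2(f-\nu(f)-\langle b,\nabla\varphi_f\rangle)$.

$(ii)$ For non-degenerate Lipschitz coefficients, a probability solution of $\cA^*\nu=0$ has a continuous density in $H^1_{\rm loc}$ \cite{BKR}. So $\pp$ is a weak solution of
\[
{\rm div}\big(\Sigma\nabla\pp+({\rm div}\Sigma-2b)\pp\big)=0 .
\]
Harnack's inequality \cite[Theorem 8.20]{GT} holds on the balls $B(x,1/w(x))$ with a uniform constant. Hence $\pp>0$ and $\pp(x)\le Cw(x)^d\nu(B(x,1))$. By Lemma \ref{L1}, this decays faster than any power of $w$. Caccioppoli's inequality $\int_{B(x,1)}|\nabla\pp|^2\le Cw(x)^2\int_{B(x,2)}\pp^2$ completes the proof.
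\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Phi=\{\varphi_f:[f]_1\le1\}$, so that $S_n(\Phi)=\sqrt{\Gamma_n}\,\cW(\nu_n,\nu)$. Take $p=d+4$. By Proposition \ref{P1}, $\NN(w^{-4}\varphi_f)+\NN(w^{-p}\varphi_f)\le C$. By Lemma \ref{L5}, $\Phi$ is therefore bounded for $\|\cdot\|_{0,p}$, and $\|w^{-p}\varphi_f\|_{H^3}\le C$.

We apply Theorem \ref{T1} with $\beta=0$. If $d\ne4$, then $m_n\le C\sqrt{\Gamma_n}\rho_n$. If $d=4$, then $\kappa=3$, and \eqref{sob} improves the bound $\|h\|_\cH\le C\dd\sqrt\Theta$ of Step 2 to $\|h\|_\cH\le C$. The term $\dd\,\Theta$ in \eqref{final} becomes $\sqrt\Theta\le C\sqrt{\log(e+\Gamma_n)}$, so that $m_n$ can again be replaced by $C\sqrt{\Gamma_n}\rho_n$.

Finally, the factor $2C_n$ is removed by adding a constant to $a$. This is allowed because $\sqrt{\Gamma_n}\rho_n\ge c$.
\end{proof}

\section{A refinement for Gaussian innovations (Proof of Theorem \ref{T3})}\label{S5}
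If $\theta\ge\min(\frac12,\frac2d)$, then $\Gamma_n^{(3/2)}/\Gamma_n\le C\rr(\Gamma_n)$ and Theorem \ref{T2} applies. We therefore assume that $\theta<\min(\frac12,\frac2d)$.

\subsection{Strategy}
The remainder of Lemma \ref{L4} is itself an additive functional of the scheme. Up to martingales, we express it through functions that have a small Lipschitz constant and a $\nu$-mean of the order of the step. It is then bounded by a fraction of the distance being estimated, and can be absorbed.

We work on a block $l<k\le2l$. Set
\[
\gamma=\gamma_{l+1},\qquad T=l\gamma,\qquad\varrho=l^{-1/(d\vee3)},\qquad\rho=\rr(T)+\varrho+\gamma,
\]
\[
D(g)=\max_{l<m\le2l}\Big|\sum_{k=l+1}^m\gamma_k\big(g(X_{k-1})-\nu(g)\big)\Big|,\qquad D=\sup_{[g]_1\le1}D(g)<\infty .
\]
In this section $\sum_k$ stands for $\sum_{k=l+1}^m$, and all bounds are uniform in $m\le2l$. If $(a_k)$ is non-increasing with values in $[0,1]$, summation by parts gives
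\begin{equation}\label{abel}
\Big|\sum_ka_k\gamma_k\big(g(X_{k-1})-\nu(g)\big)\Big|\le[g]_1D .
\end{equation}

Fix $N=d+72+\lceil140/\theta\rceil$. For $1\le y\le T$, let $R$ be the largest power of $2$ with $R^N\le T/y$. By Lemma \ref{L1}, outside probability $Ce^{-y}$, we have for all $L\in[1,R]$
\begin{equation}\label{pi}
\sum_{k=l+1}^{3l}\gamma\,\pi_k\le CTL^{-N},\qquad\text{where }\pi_k=\zeta_k^2(1\wedge\zeta_k/L)^N .
\end{equation}

\begin{lemme}[Absorption on an annulus]\label{L6}
Let $1\le L\le R$ and $\iota\in(0,1]$. Let $M\ge L$ be an integer with $M^{10}\gamma\le c_0$, where $c_0$ is a small constant. On the event \eqref{pi}, and outside a further probability $4L^{-1}e^{-y}$, the following holds. Every $u$ supported in $\{L/4\le w\le4L\}$, with $\NN(u)\le1$ and $\|\nabla u\|_\infty\le\iota$, satisfies
\[
D(\cA u)\le C\frac{L^2}MD+CL+CL^{-35}\Big(M^4T\rho+\big(\iota+M^{-1}\big)\sqrt{Ty}\Big).
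\]
\end{lemme}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: one block.}
Let $\varphi=\varphi_f$ with $[f]_1\le1$. Write $\chi_R\varphi=\sum_L\varphi^{(L)}$, where $L$ runs over $1,2,4,\dots,R$. Here $\varphi^{(1)}=\chi\varphi$, and $\varphi^{(L)}=(\chi_L-\chi_{L/2})\varphi$ for $L\ge2$. By Proposition \ref{P1}, $\NN(\varphi^{(L)})\le CL^4$. The function $\cA((1-\chi_R)\varphi)$ has zero $\nu$-mean. By \eqref{cut} and \eqref{pi}, it contributes at most $CTR^{-N}\le Cy$ to $D(f)$.

Apply Lemma \ref{L6} to $\varphi^{(L)}/(CL^4)$, with $\iota=1$ and $M=M_0L^7$ for an integer $M_0$. This is allowed for $l\ge l_0(M_0)$, because $M^{10}\gamma\le M_0^{10}T^{70/N}\gamma\le CM_0^{10}l^{-\theta/2}$. We sum over $L$, using $R^5\le\sqrt T\le CT\rho$, and take the supremum over $f$. Outside probability $Ce^{-y}$,
\[
D\le CM_0^{-1}D+CM_0^4T\rho+C\sqrt{Ty}.
\]
For a fixed large $M_0$, this gives
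\begin{equation}\label{block}
D\le C\big(T\rho+\sqrt{Ty}\big).
\end{equation}
Next, for any $l$ and any $y\ge1$, Lemma \ref{L1} with $N=0$ gives, outside probability $Ce^{-y}$,
\begin{equation}\label{crude}
\sup_{|g|\le w}D(g)\le C\sqrt{T(T+y)} .
\end{equation}
If $y>T$ or $l<l_0$, then $T\le Cy$, and \eqref{crude} implies \eqref{block}. So \eqref{block} holds outside probability $Ce^{-y}$ for all $l\ge1$ and $y\ge1$.

\smallskip\noindent\emph{Step 2: proof of \eqref{W1a}.}
Cover $\{2,\dots,n\}$ by the blocks with $l=2^i$, $0\le i\le I$, where $2^I<n\le2^{I+1}$. Use the level $y_i=y+I-i$ in block $i$. The exceptional probabilities add up to $Ce^{-y}$. The index $k=1$ contributes at most $Cw(X_0)$, which is at most $C\sqrt y$ outside probability $Ce^{-y}$.

The quantities $T$, $T\rr(T)$, $T\varrho$ and $T\gamma$ grow geometrically with $i$, since $\theta<1/2$. Also $n^{-1/3}\le C(\Gamma_n^{-1/2}+\gamma_n)$, since $\gamma_n/\Gamma_n\asymp1/n$. Summing \eqref{block} therefore gives
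\[
\Gamma_n\cW(\nu_n,\nu)\le C\big(\Gamma_n\rho_n+\sqrt{\Gamma_ny}\big).
\]
The prefactor in the probability is removed as in Theorem \ref{T2}.

\smallskip\noindent\emph{Step 3: proof of \eqref{W1b}.}
Let $L_0$ be a large power of $2$, and let $\varphi^\flat$ be $\chi_{L_0}\varphi$ mollified at scale $1/L_0$. The class $\Phi^\flat$ of these functions is bounded for $\|\cdot\|_{1,0}$. Since $|\nabla\varphi^\flat-\nabla\varphi|\le Cw^3/L_0$, we have $v(\Phi^\flat)\le v_*+C/L_0$.

Suppose that $R\ge L_0$ and $l\ge l_0(L_0)$. We repeat Step 1 for $\varphi-\varphi^\flat$, with $M_0=L_0$. For $L\le L_0$, the piece $\varphi^{(L)}$ is replaced by $\varphi^{(L)}-(\varphi^{(L)})_{1/L_0}$. This function is still supported in $\{L/4\le w\le4L\}$. It has $\NN\le CL^4$ by Lemma \ref{L5}, and its gradient is bounded by $CL^4/L_0$. So we may take $\iota=1/L_0$ for these $L$. Using \eqref{block} and $y\le T^{1/4}y^{3/4}$, we get, outside probability $Ce^{-y}$,
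\[
\sup_{[f]_1\le1}D\big(\cA(\varphi-\varphi^\flat)\big)\le\frac C{L_0}\sqrt{Ty}+C_{L_0}\big(T\rho+T^{1/4}y^{3/4}\big).
\]
In the remaining cases $T\le C_{L_0}y$, and the same bound follows from \eqref{crude}.

We sum over the blocks as in Step 2. To $\Phi^\flat$ we apply Theorem \ref{T1}$(b)$ with $\beta=1$, noting that $\rr_1(\Gamma_n)\le C\rr(\Gamma_n)$ and $\Gamma_n^{(2)}/\Gamma_n\le C\gamma_n$. For $n$ large and $y/\Gamma_n$ small, outside probability $Ce^{-y}$,
\[
\sqrt{\Gamma_n}\,\cW(\nu_n,\nu)\le C_{L_0}\sqrt{\Gamma_n}\,\rho_n+\Big(v_*+\frac C{L_0}+C_{L_0}\Big(\frac y{\Gamma_n}\Big)^{1/4}\Big)\sqrt{2y}.
\]
Choosing $L_0$ large in terms of $\varepsilon$ gives \eqref{W1b}.
\end{proof}

\subsection{Proof of Lemma \ref{L6}}
Set $\delta=M\sqrt\gamma$ and $y'=y+\log(LM^4)$. Note that $\sqrt{Ty'}\le\sqrt{Ty}+CMT\rho$. We write $\cA u=\cA u_\delta+g$, where $g=\cA(u-u_\delta)$. Both terms have zero $\nu$-mean. By Lemma \ref{L5} and \eqref{moll},
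\begin{equation}\label{ub}
\begin{gathered}
\|u_\delta\|_{C^4}\le C\delta^{-1},\qquad\|u_\delta\|_{C^5}\le C\delta^{-2},\qquad\|u\|_{H^3}\le CL^{d/2},\\
\|g\|_\infty\le CL\delta,\qquad[g]_1\le CL .
\end{gathered}
\end{equation}
Let $\tilde\chi$ be smooth with $\|\tilde\chi\|_{C^1}\le C$, equal to $1$ on $\{w\ge L/4-2\}$ and to $0$ on $\{w\le L/4-3\}$. It equals $1$ on the supports of $u_\delta$, $g$ and $g_\varrho$. On its own support, $w\ge L/16$.

\smallskip\noindent\emph{Step 1: the martingale of $u_\delta$.}
We apply Lemma \ref{L2} in $\cH^3_\delta$, at level $y'$, to
\[
Z_k(h)=(\tilde\chi h)(X_k)-\E_{k-1}(\tilde\chi h)(X_k).
\]
The increments satisfy $|(\tilde\chi h)(X_k)-(\tilde\chi h)(X_{k-1})|^2\le C\gamma\pi_k\|\nabla(\tilde\chi h)\|_\infty^2$.

For $j=1$ and $\lambda=3$, the sum in \eqref{sob} is of order $1$, $\log(e/\delta)$ or $\delta^{4-d}$, according as $d\le3$, $d=4$ or $d\ge5$. In all cases it is at most $CT\rr(T)^2$. For $d\ge5$ this uses $\theta<2/d$, which gives $\delta\ge cT^{-1/(d-2)}$.

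By \eqref{cond} and \eqref{pi}, we get $\mathcal T\le CL^{-N}T^2\rr(T)^2$ and $B(u_\delta)\le C\iota^2TL^{-N}$. Also $\|u_\delta\|_{\cH^3_\delta}\le CL^{d/2}$. Hence
\begin{equation}\label{s1}
\Big|\sum_k\big(u_\delta(X_k)-\E_{k-1}u_\delta(X_k)\big)\Big|\le CL^{(d-N)/2}\big(T\rr(T)+\iota\sqrt{Ty'}\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the bias of $u_\delta$.}
Let $\cA_x$ be the generator with coefficients frozen at $x$. Then $\cA_x^2=\sum_{2\le|\alpha|\le4}c_\alpha(x)\partial^\alpha$, with $|c_\alpha|+|\nabla c_\alpha|\le Cw^2$. For $0<t\le\gamma$ and $U$ standard Gaussian, put
\[
F(x)=x+tb(x)+\sqrt t\,\sigma(x)U,\qquad G_t(x)=\sum_\alpha c_\alpha(x)\,\E\big[(\partial^\alpha u_\delta)(F(x))\big].
\]
Since the innovations are Gaussian, Taylor's formula in time gives the identity
\[
\E_{k-1}u_\delta(X_k)=\Big(u_\delta+\gamma_k\cA u_\delta+\int_0^\gamma\Big(1-\frac t{\gamma_k}\Big)_+\gamma_kG_t\,dt\Big)(X_{k-1}).
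\]
We claim that
\begin{equation}\label{G}
[G_t]_1\le CL^2\delta^{-2},\qquad|\nu(G_t)|\le CL^{-N}.
\end{equation}

If $F(x)$ lies in the support of $u_\delta$, then $w(x)\le C(L+|U|)$, because $t$ is small. Moreover $\|DF\|\le C(1+|U|)$. Differentiating $G_t$ and using \eqref{ub} gives the first bound.

For the second, write $\partial^\alpha u_\delta=\partial_i\phi$, where $\phi$ is a derivative of $u_\delta$ of order at most three. Then $\|\phi\|_{L^2}\le CL^{d/2}$ and $\|\nabla\phi\|_\infty\le C/\sqrt t$. With $\zeta=w(x)+|U|$, we have $|F(x)-x|+\|DF(x)-I_d\|\le C\sqrt t\,\zeta$ for almost every $x$. Hence
\[
|(\partial_i\phi)\circ F-\partial_i(\phi\circ F)|+|\phi\circ F-\phi|\le C\zeta\one_{\zeta\ge cL}.
\]
For fixed $U$, the function $\phi\circ F$ is Lipschitz with compact support. An integration by parts yields
\[
\Big|\int c_\alpha\,\pp\;(\partial_i\phi)\circ F\,dx\Big|\le C\int w^2(\pp+|\nabla\pp|)\big(|\phi|+\zeta\one_{\zeta\ge cL}\big)dx .
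\]
Since $\phi$ is supported in $\{w\ge L/16\}$, Proposition \ref{P1}$(ii)$ shows that the expectation of the right-hand side decays faster than any power of $L$. This proves \eqref{G}.

The weights $(1-t/\gamma_k)_+$ are non-increasing in $k$. Combining \eqref{abel}, \eqref{s1} and \eqref{G}, we get
\begin{equation}\label{s2}
D(\cA u_\delta)\le C+C\frac{L^2}{M^2}D+CL^{(d-N)/2}\big(T\rho+\iota\sqrt{Ty'}\big).
\end{equation}

\smallskip\noindent\emph{Step 3: conditioning $g$ over $j=M^4$ steps.}
For $c_0$ small, $j\le l$ and $j\gamma\le1$. Since the steps are monotone,
\begin{equation}\label{s3a}
\Big|\sum_k\gamma_k\big(g(X_{k-1})-g(X_{k-1+j})\big)\Big|\le3j\gamma\|g\|_\infty\le CL .
\end{equation}
Over a time at most $1$, the usual moment bound gives $\E_{k-1}w(X_{k-1+j})^{2N}\le Cw(X_{k-1})^{2N}$. So the indicator $I_k$ of the event $\{w(X_{k-1+j})\ge L/16\}$ satisfies
\begin{equation}\label{ind}
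I_k\le C\pi_{k+j},\qquad\E_{k-1}I_k\le C\big(1\wedge w(X_{k-1})/L\big)^{2N}\le C\pi_k .
\end{equation}
Consider now
\[
Z_k(h)=\gamma_k\big((\tilde\chi h)(X_{k-1+j})-\E_{k-1}(\tilde\chi h)(X_{k-1+j})\big).
\]
Since $\|g-g_\varrho\|_\infty\le CL\varrho$, replacing $g$ by $g_\varrho$ changes $\sum_kZ_k(g)$ by at most $CL^{1-N}T\varrho$.

Along each residue class of $k$ modulo $j$, the $Z_k(h)$ are martingale differences. We apply Lemma \ref{L2} to each class, in $\cH^1_\varrho$ and at level $y'$. By \eqref{sob},
\[
\|h\|_\infty^2\le Cl\varrho^2\|h\|^2_{\cH^1_\varrho},\qquad\|g_\varrho\|_{\cH^1_\varrho}\le CL^{1+d/2}.
\]
By \eqref{ind} and \eqref{pi}, $\mathcal T\le C(T\varrho)^2L^{-N}$ and $B(g_\varrho)\le CL^{2-N}\gamma T$. Summing over the $j$ classes and using $M^4\sqrt\gamma\le M^{-1}$, we get
\begin{equation}\label{s3b}
\Big|\sum_k\gamma_k\big(g(X_{k-1+j})-\E_{k-1}g(X_{k-1+j})\big)\Big|\le CL^{1+(d-N)/2}\big(M^4T\varrho+M^{-1}\sqrt{Ty'}\big).
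\end{equation}

\smallskip\noindent\emph{Step 4: Gaussian smoothing of $g$.}
Put $t_k=\Gamma_{k-1+j}-\Gamma_{k-1}$. This sequence is non-increasing, and $t_k\asymp M^4\gamma$. Set $\Pi_tg(x)=\E g(x+\sigma(x)W_t)$.

Given $X_{k-1}=x$, the conditional $L^2$ distance between $X_{k-1+j}$ and $x+\sigma(x)\sum_{i=k}^{k-1+j}\sqrt{\gamma_i}U_i$ is at most $Ct_kw(x)$. As in \eqref{ind}, each of these two points lies in the support of $g$ with probability at most $C(1\wedge w(x)/L)^{2N}$. The same estimates hold for the diffusion started at $x$. By the Cauchy--Schwarz inequality,
\[
|\E_{k-1}g(X_{k-1+j})-\Pi_{t_k}g(x)|+|P_{t_k}g(x)-\Pi_{t_k}g(x)|\le CLt_k\,w(x)\big(1\wedge w(x)/L\big)^N .
\]
Since $\nu(P_tg)=\nu(g)=0$, it follows that $|\nu(\Pi_{t_k}g)|\le CL^{1-N}M^4\gamma$. By \eqref{pi}, we then have
\begin{equation}\label{s4}
\Big|\sum_k\gamma_k\E_{k-1}g(X_{k-1+j})\Big|\le\Big|\sum_k\gamma_k\big(\Pi_{t_k}g(X_{k-1})-\nu(\Pi_{t_k}g)\big)\Big|+CL^{1-N}M^4T\gamma .
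\end{equation}

We differentiate the density of $\mathcal N(x,t\Sigma(x))$, using \A{UE} and the Lipschitz continuity of $\Sigma$. For $t\le1$ this gives
\[
[\Pi_tg]_1+t\,[\partial_t\Pi_tg]_1\le Ct^{-1/2}\|g\|_\infty .
\]
Write $\Pi_{t_k}g=\Pi_{t_{2l}}g+\int_{t_{2l}}^{t_{l+1}}\one_{t<t_k}\,\partial_t\Pi_tg\,dt$ and apply \eqref{abel}. The first term on the right of \eqref{s4} is at most
\[
C(M^4\gamma)^{-1/2}L\delta D=CLM^{-1}D .
\]

The lemma follows by adding \eqref{s2}, \eqref{s3a}, \eqref{s3b} and \eqref{s4}, since $1+(d-N)/2\le-35$. Lemma \ref{L2} was used $1+M^4$ times at level $y'$, so the exceptional probability is at most $4L^{-1}e^{-y}$.\qed

\section{Lower bounds (Proof of Theorem \ref{T4})}\label{S6}

\subsection{Statistical terms}
We prove $(a)$. Since $\pp$ is bounded, every set $\mathcal S$ of at most $j$ points satisfies $\nu({\rm dist}(\cdot,\mathcal S))\ge cj^{-1/d}$. This argument goes back to Dudley \cite{Du}. Taking for $\mathcal S$ the support of $\nu_n$ gives $\cW(\nu_n,\nu)\ge cn^{-1/d}$. This also settles the case $d\in\{3,4\}$, $\theta\le1/3$, where $\rr(\Gamma_n)\le Cn^{-1/d}$.

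\smallskip\noindent\emph{The case $d\ge5$.}
Cut $[0,\Gamma_n)$ into intervals of length $\ell^2\le1$. For each interval, put in $\mathcal S$ one point $X_k$ whose time $\Gamma_k$ lies in it, if there is one. We have $\E|X_k-X_{k'}|\le C\ell$ when $|\Gamma_k-\Gamma_{k'}|\le\ell^2$. Testing against ${\rm dist}(\cdot,\mathcal S)$ gives
\[
\E\,\cW(\nu_n,\nu)\ge c(\Gamma_n/\ell^2)^{-1/d}-C\ell .
\]
It remains to take $\ell=\epsilon\,\Gamma_n^{-1/(d-2)}$ with $\epsilon$ small.

\smallskip\noindent\emph{The case $d\le4$, $\theta>1/3$.}
Let $u=u^{(n)}$ be smooth functions supported in a fixed ball. Assume that $\|u\|_{C^4}\le C\Gamma_n^\epsilon$ and $v_n^2:=\nu(|\sigma^*\nabla u|^2)\ge c$. Consider the martingale
\[
\mathcal M_n=\Gamma_n^{-1/2}\sum_{k\le n}\sqrt{\gamma_k}\langle\sigma^*\nabla u(X_{k-1}),U_k\rangle .
\]
The Taylor expansions of Section \ref{S3} give
\[
\E\big|\sqrt{\Gamma_n}\nu_n(\cA u)+\mathcal M_n\big|\le C\|u\|_{C^4}(1+\Gamma_n^{(2)})/\sqrt{\Gamma_n}.
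\]
The bracket of $\mathcal M_n$ differs from $v_n^2$ by at most $C\|u\|_{C^2}^2\cW(\nu_n,\nu)$. The fourth moments of its increments add up to at most $C\|u\|_{C^1}^4\Gamma_n^{(2)}/\Gamma_n^2$. For $\epsilon$ small, these three quantities tend to $0$ in mean, by $\theta>1/3$ and Theorem \ref{T2}. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $\sqrt{\Gamma_n}\nu_n(\cA u)/v_n$ converges in law to $\mathcal N(0,1)$. So, for large $n$,
\begin{equation}\label{clt}
\P\big[|\nu_n(\cA u)|\ge v_n/\sqrt{\Gamma_n}\big]\ge1/4 .
\end{equation}
A fixed $u\ne0$ gives the result for $d\le3$.

For $d=4$, the logarithm has the same origin as in the planar matching problem \cite{AKT}. Let
\[
\mathcal K(z)=\chi(z)(|z|^2+\delta^2)^{-1/2},\qquad\delta=\Gamma_n^{-\epsilon/5},\qquad u^x=\mathcal K(\cdot-x),\quad|x|\le1 .
\]
By \A{UE} and $\pp>0$, we have $\nu(|\sigma^*\nabla u^x|^2)\ge c\log\Gamma_n$. The bound \eqref{clt} holds along any sequence $x_n$, hence uniformly in $x$.

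Let $\phi$ be one of the bounded Lipschitz functions $\chi_3b_i$ or $\chi_3\Sigma_{ii'}$, and let $g$ be smooth with compact support. Integrate the identity
\[
(\phi g)(z)-(\phi g)(z')=\big(\phi(z)-\phi(z')\big)g(z)+\phi(z')\int_0^1\langle\nabla g(z'+t(z-z')),z-z'\rangle dt
\]
against an optimal coupling of $\nu_n$ and $\nu$. This writes $(\nu_n-\nu)(\phi g)$ as an integral of $(g,\nabla g)$ against measures that do not depend on $g$, with total variation at most $C\cW(\nu_n,\nu)$. On the unit ball, $x\mapsto\nu_n(\cA u^x)$ is therefore a finite sum of convolutions of such measures with the kernels $\partial^\alpha\mathcal K$, $|\alpha|\le3$.

For $|\alpha|\le2$, these kernels are bounded in $L^1$. For $|\alpha|=3$, they are odd and $O(|z|^{-4})$, with gradient $O(|z|^{-5})$, uniformly in $\delta$. They are thus Calder\'on--Zygmund kernels, and the weak type $(1,1)$ inequality \cite[Chapter II]{St} gives
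\[
\lambda\,{\rm Leb}\{|x|\le1:|\nu_n(\cA u^x)|\ge\lambda\}\le C\cW(\nu_n,\nu).
\]
We take expectations with $\lambda=c\sqrt{\log\Gamma_n/\Gamma_n}$ and conclude by \eqref{clt}.\qed

\subsection{Discretization terms}
\emph{Proof of $(b)$.}
The first coordinate of $X_k$ is centered Gaussian with variance $1+e_k$, where $e_0=0$ and
\[
e_k=(1-\gamma_k/2)^2e_{k-1}+\gamma_k^2/4 .
\]
By induction, $e_k\ge\gamma_1\gamma_k/4$ for $k\ge1$. Testing against $f(x)=|x_1|$ gives the claim.\qed

\smallskip\noindent\emph{Proof of $(c)$.}
It suffices to treat $d=1$, since one may add independent Ornstein--Uhlenbeck coordinates. The idea is that jumps of size $\pm\sqrt\gamma$ do not average out a drift of period $\sqrt\gamma$.

Take disjoint open intervals $J_i\subset(0,1)$, and nonzero functions $\psi_i\in\mathcal C_c^\infty(J_i)$ with $\|\psi_i\|_{C^1}\le1$. Let $n_1<n_2<\cdots$ be powers of $2$, to be chosen. Set $\omega_i=2\pi/\sqrt{\gamma_{n_i}}$ and
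\[
b(x)=-{\rm sign}(x)(|x|-1)_++\sum_i\omega_i^{-1}\psi_i(x)\sin(\omega_ix).
\]
This drift is Lipschitz, and \A{A} holds with $V=1+x^2$. The density $\pp\propto\exp(2\int_0^xb)$ is Lipschitz and bounded below on $[0,1]$, uniformly over all choices of $(n_j)$. The constants below depend on $i$, but not on these choices.

For $n_i/2<k\le n_i$, the step equals $\gamma=n_i^{-\theta}$. Put
\[
u(x)=\psi_i(x)\cos(\omega_ix),\qquad g(x)=\tfrac12\psi_i''(x)\cos(\omega_ix)-\psi_i(x)^2\sin^2(\omega_ix).
\]
Write $x=X_{k-1}$. For $n_i$ large, $u(X_k)=0$ unless $x\in J_i$. If $x\in J_i$, then $\omega_i\sqrt\gamma=2\pi$ gives
\[
\cos(\omega_iX_k)=\cos\big(\omega_ix+\gamma\psi_i(x)\sin(\omega_ix)\big),
\]
while $\E_{k-1}\psi_i(X_k)=\psi_i(x)+\frac\gamma2\psi_i''(x)+O_i(\gamma^{3/2})$. In all cases, therefore,
\[
\E_{k-1}u(X_k)=u(x)+\gamma g(x)+O_i(\gamma^{3/2}).
\]

Let $\mu$ be the empirical measure of the points $X_{k-1}$, $n_i/2<k\le n_i$. Summing over $k$ gives $\E\mu(g)=O_i((n_i\gamma)^{-1}+\sqrt\gamma)$. On the other hand, an integration by parts gives $\nu(g)=-\frac12\nu(\psi_i^2)+O_i(\omega_i^{-1})$. Since $[g]_1\le C_i\omega_i$, we get $\E\,\cW(\mu,\nu)\ge c_i\sqrt\gamma$ for $n_i$ large.

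Finally, $\Gamma_{n_i}\asymp n_i\gamma$ and
\[
\tfrac12n_i\gamma\,(\mu-\nu)=\Gamma_{n_i}(\nu_{n_i}-\nu)-\Gamma_{n_i/2}(\nu_{n_i/2}-\nu).
\]
Hence $\E\,\cW(\nu_n,\nu)\ge c_i'\sqrt{\gamma_n}$ for at least one $n\in\{n_i/2,n_i\}$. It remains to take $n_i$ so large that $\epsilon_n\le c_i'$ for all $n\ge n_i/2$.\qed

\end{document}
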